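\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\oa}{\omega_{\mathrm a}}

\title[An obstruction to Cohen--Macaulay group cohomology]
{An Obstruction to Cohen--Macaulay Group Cohomology \\
at Every Prime $p\geq5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quillen proved that extraspecial $2$-groups have Cohen--Macaulay cohomology, although their centers are cyclic and their ranks are unbounded. We show that this never happens at a prime $p\geq5$: a finite $p$-group with cyclic center has Cohen--Macaulay cohomology only if it is cyclic. In every other case the cohomology ring has an associated prime of less than maximal dimension. We also prove, for arbitrary finite groups that contain neither of two explicit groups of orders $p^5$ and $p^6$, that Cohen--Macaulay cohomology forces all maximal elementary abelian $p$-subgroups to be conjugate. Among $p$-groups without these two subgroups, the Cohen--Macaulay ones are exactly those whose elements of order $p$ are central. The proofs determine the elements of order $p$ in a centralizer of corank one, and then construct a class of degree two or three that no smaller centralizer detects.
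\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the problem}\label{sec:intro}

Fix a prime $p$ and put $k=\overline{\F}_p$. For a finite group $G$, write
\[
  A=H^*(G)=H^*(G;k).
\]
We regard $A$ as a finitely generated module over its commutative subring $A^{\mathrm{ev}}$ of even-degree classes. Depth, dimension and associated primes refer to this module. Depth and dimension are the same for all coefficient fields of characteristic $p$.

\begin{definition}
The ring $A$ is \emph{Cohen--Macaulay} if $\depth A=\dim A$. As in \cite{DaiEtAl}, put
\[
  \oa(A)=\min_{\mathfrak p\in\Ass A}\dim A^{\mathrm{ev}}/\mathfrak p .
\]
\end{definition}

\begin{definition}
For a finite $p$-group $P$, let $\Omega_1(P)$ be the subgroup generated by the elements of order $p$. The group $P$ is \emph{$p$-central} if $\Omega_1(P)\leq Z(P)$.
\end{definition}

If $S$ is a Sylow $p$-subgroup of $G$, then
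\begin{equation}\label{eq:chain}
  \rank_p Z(S)\leq\depth A\leq\oa(A)\leq\dim A=\rank_pG .
\end{equation}
The first inequality is due to Duflot \cite{Duflot} and the final equality to Quillen \cite{QuillenSpec}. Carlson asked whether the second inequality is always an equality \cite{Carlson}. Dai, Deng, Shi, Wu and Yang showed that it is strict for a group of order $128$ \cite{DaiEtAl}, and Dai and Chao determined the size of that gap \cite{DaiChao}.

Behind Carlson's question lies the problem of recognizing depth from the structure of the group. Its first case is to decide which $p$-groups have Cohen--Macaulay cohomology. All $p$-central groups do, by \eqref{eq:chain}. Adem and Karagueuzian proved the converse under the extra assumption that some nonzero class vanishes on every proper subgroup \cite{AK}. Without that assumption, the question is whether
\begin{equation}\label{eq:problem}
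  \boxed{H^*(P)\text{ is Cohen--Macaulay}\iff P\text{ is $p$-central}}
\end{equation}
for finite $p$-groups $P$.

This fails for $p=2$, since all extraspecial $2$-groups have Cohen--Macaulay cohomology \cite{QuillenExtra}. It fails for $p=3$ because of the extraspecial group of order $27$ and exponent $3$ \cite{MT}. On the other hand, Minh proved that every other extraspecial group of odd exponent $p$ has depth one \cite{Minh}. Green \cite[\S6]{GreenTest} discusses these examples and asks how the depths of $p$-groups are distributed between the two ends of \eqref{eq:chain}.

All the groups just mentioned have cyclic center. For $p\geq5$ we prove \eqref{eq:problem} for every $p$-group with cyclic center, that is, for every $p$-group with a faithful irreducible complex representation. There is no restriction on order, rank, exponent or nilpotency class. A second theorem applies to finite groups that need not be $p$-groups. We do not prove \eqref{eq:problem} for all $p$-groups; Section~\ref{sec:context} identifies the one configuration that remains.

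The argument has three steps. Theorems of Carlson and Okuyama reduce the problem to finding an undetected class in the centralizer of an elementary abelian subgroup of corank one. Next, we show that the elements of order dividing $p$ in a Sylow subgroup of such a centralizer form a subgroup of very restricted shape. Finally, we let the centralizer act on an extraspecial quotient of this subgroup and try to lift the action through a central extension. If the lift does not exist, its obstruction is the class we want. If it exists, we pull back an explicit three-cocycle along it.

\section{The obstruction theorems}\label{sec:main}

\begin{theorem}\label{thm:cyclic}
Let $p\geq5$, and let $P$ be a finite $p$-group in which some element of order $p$ has exactly $p$ conjugates. Then
\[
  \depth H^*(P)\leq\oa\bigl(H^*(P)\bigr)<\dim H^*(P).
\]
Consequently, the following are equivalent for a finite $p$-group $P$ with cyclic center:
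\begin{enumerate}
  \item $H^*(P)$ is Cohen--Macaulay;
  \item all associated primes of $H^*(P)$ have the same dimension;
  \item $P$ is cyclic.
\end{enumerate}
\end{theorem}

For $p\geq5$, let $B_5$ be the free group on two generators in the variety of groups of exponent $p$ and class at most three. Let $B_6$ be the free group on three generators in the variety of groups of exponent $p$ and class at most two. Their orders are $p^5$ and $p^6$.

\begin{theorem}\label{thm:general}
Let $p\geq5$, and let $G$ be a finite group with no subgroup isomorphic to $B_5$ or $B_6$.
\begin{enumerate}
  \item If $H^*(G)$ is Cohen--Macaulay, then all maximal elementary abelian $p$-subgroups of $G$ are conjugate. Equivalently, the cohomology variety of $G$ is irreducible.
  \item If $G$ is a $p$-group, then $H^*(G)$ is Cohen--Macaulay if and only if $G$ is $p$-central.
\end{enumerate}
\end{theorem}

Both $B_5$ and $B_6$ have derived subgroup $(C_p)^3$, and neither has an abelian subgroup of index $p$. So Theorem~\ref{thm:general} applies, for example, whenever a Sylow subgroup $S$ satisfies $\rank_p[S,S]\leq2$ or has an abelian subgroup of index $p$.

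Sections~\ref{sec:bridge}--\ref{sec:centralizers} prove the local statement common to both theorems, Proposition~\ref{prop:local}. The theorems are deduced from it in Section~\ref{sec:proof}.

\section{The detection--centralizer bridge}\label{sec:bridge}

We use three results from the literature. For an elementary abelian $p$-subgroup $E\leq G$, let $X_E$ be the image of $\operatorname{Spec}H^{\mathrm{ev}}(E)$ in $X=\operatorname{Spec}H^{\mathrm{ev}}(G)$.

\begin{theorem}[Quillen \cite{QuillenSpec}]\label{thm:quillen}
The set $X_E$ is closed and irreducible of dimension $\rank E$. The assignment $E\mapsto X_E$ gives a bijection from the conjugacy classes of maximal elementary abelian $p$-subgroups to the irreducible components of $X$. The intersection $X_E\cap X_{E'}$ is the union of the sets $X_F$ with $F$ conjugate into both $E$ and $E'$.
\end{theorem}

Minimal primes are associated, so $\oa(H^*(G))\leq\rank E$ for every maximal $E$.

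\begin{theorem}[Carlson \cite{Carlson}]\label{thm:carlson}
Suppose that a nonzero class in $H^*(G)$ restricts to zero on $C_G(E)$ for every elementary abelian $p$-subgroup $E$ of rank $s$. Then $\oa(H^*(G))<s$, and hence $\depth H^*(G)<s$.
\end{theorem}

\begin{theorem}[Okuyama \cite{Okuyama}; see also {\cite[\S2]{DaiChao}}]\label{thm:okuyama}
Let $F\leq G$ be elementary abelian of rank $f\geq1$. If $\depth H^*(C_G(F))=f$, then the prime ideal defining $X_F$ is an associated prime of $H^*(G)$.
\end{theorem}

The converse of Theorem~\ref{thm:okuyama} is used in \cite{DaiEtAl} to exclude associated primes. Here we want to produce them. We shall take $F$ of \emph{corank one}, meaning that $f=\rank_pG-1$. Then $H=C_G(F)$ has $p$-rank $f+1$ and contains $F$ in its center, so \eqref{eq:chain} leaves only the values $f$ and $f+1$ for $\depth H^*(H)$. By Theorem~\ref{thm:carlson}, the smaller value occurs as soon as some nonzero class vanishes on the centralizers of all subgroups $(C_p)^{f+1}$ of $H$. Such classes are studied by Green \cite{GreenDepth} and by Kuhn \cite{Kuhn}, who calls them central essential.

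\section{\texorpdfstring{Elements of order $p$}{Elements of order p} in a centralizer of corank one}\label{sec:groups}

Our conventions are $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. We need two classical facts about a finite $p$-group $P$ with $p$ odd.
\begin{itemize}
  \item If $N$ is maximal among the normal elementary abelian subgroups of $P$, then every element of order $p$ in $C_P(N)$ lies in $N$. This is Alperin's lemma \cite[III.12.1]{Huppert}.
  \item If $P$ has class less than $p$, then $P$ is regular, and so its elements of order dividing $p$ form a subgroup \cite[III.10.2, III.10.5]{Huppert}.
\end{itemize}

\subsection{Automorphisms of \texorpdfstring{$p$}{p}-central groups}

The first lemma goes back to Thompson; compare \cite[III.12.2]{Huppert} and \cite{GSW}.

\begin{lemma}\label{lem:thompson}
Let $p$ be odd, let $C$ be a $p$-central $p$-group, and put $N=\Omega_1(C)$. Then $C/N$ is $p$-central. If $M/N=\Omega_1(C/N)$, then $g\mapsto g^p$ is a homomorphism $M\to N$ with kernel $N$.
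\end{lemma}

\begin{proof}
Begin by taking $M/N$ to be maximal among the normal elementary abelian subgroups of $C/N$. Then $[M,M]\leq N$ is central and of exponent dividing $p$. As $p$ is odd, the $p$th power map is a homomorphism $M\to N$, and its kernel is $N$. It commutes with conjugation, and $C$ centralizes $N$, so $C$ centralizes $M/N$. Alperin's lemma now gives $M/N=\Omega_1(C/N)$.
\end{proof}

\begin{lemma}\label{lem:automorphism}
Let $p\geq5$, let $C$ be a $p$-central $p$-group, and put $N=\Omega_1(C)$. Let $\alpha$ be an automorphism of $C$ such that $\alpha^p=1$ and $(\alpha-1)^2=0$ on $N$. Then $g^{-1}\alpha(g)\in N$ for every $g\in C$.
\end{lemma}

\begin{proof}
We use induction on $|C|$, the trivial group being clear. Let $M$ be as in Lemma~\ref{lem:thompson}. The $p$th power map embeds $M/N$ in $N$ compatibly with $\alpha$, so $(\alpha-1)^2=0$ on $M/N$. The induction hypothesis for $C/N$ shows that $u=g^{-1}\alpha(g)$ lies in $M$.

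Put $u_0=u$ and $u_{i+1}=u_i^{-1}\alpha(u_i)$. Since $(\alpha-1)^2$ vanishes on both $M/N$ and $N$, we have $u_2,u_3\in N$ and $u_4=1$. Induction on $i$ gives
\[
  \alpha^i(u)=u\,u_1^{\,i}\,u_2^{\binom i2}u_3^{\binom i3}.
\]
The commutator $[u_1,u]$ lies in the central subgroup $N$. Collecting terms, we obtain
\[
  1=g^{-1}\alpha^p(g)=u\,\alpha(u)\cdots\alpha^{p-1}(u)
   =u^p\,u_1^{\binom p2}\,[u_1,u]^{\binom p3}\,u_2^{\binom p3}u_3^{\binom p4}.
\]
Because $p\geq5$, the last three factors are trivial. By Lemma~\ref{lem:thompson}, what remains says that $u\,u_1^{(p-1)/2}\in N$. Applying $\alpha-1$ to this relation in $M/N$ gives $u_1\in N$. Hence $u\in N$.
\end{proof}

\subsection{The three types}

For $f=1$, the next result is part of Blackburn's description of $p$-groups of rank two \cite{Blackburn}.

\begin{proposition}\label{prop:types}
Let $p\geq5$. Let $S$ be a $p$-group of $p$-rank $f+1$ with a central elementary abelian subgroup $F$ of rank $f$, and put $\Omega=\Omega_1(S)$. Then $S$ has a normal elementary abelian subgroup $N$ of rank $f+1$. For every such $N$,
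\[
  F\leq N,\qquad [N,S]\leq F,\qquad [\Omega,S]\leq N,\qquad \Omega\cap C_S(N)=N .
\]
The group $\Omega$ has exponent $p$, and exactly one of the following holds:
\begin{itemize}
  \item[\textup{(I)}] $|\Omega:F|=p$, and $\Omega$ is the only maximal elementary abelian subgroup of $S$;
  \item[\textup{(II)}] $|\Omega:F|=p^2$, and $\Omega$ is nonabelian;
  \item[\textup{(III)}] $|\Omega:F|\geq p^3$, and $\Omega$ contains a copy of $B_5$ or $B_6$.
\end{itemize}
\end{proposition}

\begin{proof}
A maximal normal elementary abelian subgroup of $S$ contains $F$, and it differs from $F$ by Alperin's lemma. So $N$ exists. Any such $N$ contains $F$, because $NF$ is elementary abelian. The normal subgroup $N/F$ of $S/F$ has order $p$, so $[N,S]\leq F$.

Choose $n\in N\setminus F$ and put $C=C_S(N)$. Then
\begin{equation}\label{eq:commutator-map}
  S\longrightarrow F,\qquad h\longmapsto[n,h],
\end{equation}
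is a homomorphism with kernel $C$. In particular, $[S,S]\leq C$. An element of order $p$ in $C\setminus N$ would give rank $f+2$. Thus $C$ is $p$-central with $\Omega_1(C)=N$.

Let $a\in S$ have order $p$. Lemma~\ref{lem:automorphism} applies to conjugation by $a$ and gives $[C,a]\leq N$. For $v\in C$ it follows that
\[
  (av)^p=v^{a^{p-1}}\cdots v^av
        =v^p\,[v,a]^{\binom p2}\,[[v,a],a]^{\binom p3}=v^p .
\]
Take $v=[a,h]$ with $h\in S$. Then $av=a^h$ has order $p$, so $v^p=1$ and $v\in N$. This proves that $[\Omega,S]\leq N$. Hence $\Omega$ has class at most $3<p$, and therefore exponent $p$. Consequently $\Omega\cap C=N$.

The assertions in (I) and (II) are now immediate. Suppose that $|\Omega:N|\geq p^2$. The map \eqref{eq:commutator-map} embeds $\Omega/N$ in $F$, so there are $a,b\in\Omega$ for which $c_1=[n,a]$ and $c_2=[n,b]$ are linearly independent in $F$. Put $c_3=[a,b]\in N$.

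If $c_3\notin F$, then $[c_3,a]$ and $[c_3,b]$ generate $\langle c_1,c_2\rangle$. So $\langle a,b\rangle$ has order at least $p^5$. It is a quotient of $B_5$, and hence isomorphic to $B_5$.

If $c_3\in F$, then $\langle a,b,n\rangle$ is a quotient of $B_6$. A relation $c_3=c_1^ic_2^j$ would make $an^{-j}$ commute with $bn^i$, and these two elements together with $F$ would generate an elementary abelian group of rank $f+2$. So $c_1,c_2,c_3$ are independent, and $\langle a,b,n\rangle\cong B_6$.
\end{proof}

\section{An exact three-cocycle for the Heisenberg group}\label{sec:cocycle}

Assume throughout this section that $p\geq5$.

\subsection{The group and its automorphisms}

Let $V=\F_p^2$, and define a multiplication on $D=V\times\F_p$ by
\[
  (x,t)(x',t')=\bigl(x+x',\;t+t'+\det(x,x')\bigr).
\]
This is the nonabelian group of order $p^3$ and exponent $p$. Its center $Z=\langle z\rangle$, where $z=(0,1)$, is also its derived subgroup and its Frattini subgroup. The group $\SL_2(\F_p)$ acts on $D$ through the first coordinate. Put
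\[
  L=D\rtimes\SL_2(\F_p).
\]

\begin{lemma}\label{lem:L}
The subgroup $Z$ is central in $L$, and conjugation identifies $L/Z$ with the group of automorphisms of $D$ that fix $Z$ pointwise. If $g=(v,t)\in D\setminus Z$, then
\begin{equation}\label{eq:centralizer}
  C_L(g)=\{(\lambda v,s):\lambda,s\in\F_p\}\times U_v\cong(C_p)^3,
\end{equation}
where $U_v$ is the stabilizer of $v$ in $\SL_2(\F_p)$.
\end{lemma}

\begin{proof}
An automorphism fixing $Z$ preserves the commutator form on $D/Z=V$, so it acts on $V$ through $\SL_2(\F_p)$. Those that act trivially on $V$ form the group $\operatorname{Hom}(V,Z)$ of order $p^2$, and so they are the inner automorphisms. This proves the first assertion.

The right side of \eqref{eq:centralizer} centralizes $g$. The group $L$ has order $p^4(p^2-1)$ and acts transitively on the $p(p^2-1)$ elements of $D\setminus Z$. Hence $|C_L(g)|=p^3$.
\end{proof}

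\subsection{The cocycle}

For $g_i=(x_i,t_i)\in D$, abbreviate $d_{ij}=\det(x_i,x_j)$ and set
\begin{equation}\label{eq:cocycle}
  w(g_1,g_2,g_3)=t_1d_{23}+\tfrac13\,d_{12}\,(d_{13}+2d_{23}).
\end{equation}
This is the group analogue of the volume form on the Heisenberg Lie algebra. The ring $H^*(D;\F_p)$ was computed by Leary \cite{Leary}. We need a representative invariant under $\SL_2(\F_p)$, so we verify the required properties directly.

\begin{lemma}\label{lem:cocycle}
The cochain $w$ is a cocycle and is not a coboundary.
\end{lemma}

\begin{proof}
Expanding the bar differential gives
\begin{align*}
  \delta(t_1d_{23})&=-d_{12}d_{34},\\
  \delta(d_{12}d_{13})&=-d_{13}d_{24}-d_{14}d_{23},\\
  \delta(d_{12}d_{23})&=d_{12}d_{34}+d_{13}d_{24}.
\end{align*}
The Pl\"ucker relation $d_{13}d_{24}-d_{14}d_{23}=d_{12}d_{34}$ then yields $\delta w=0$.

Suppose that $w=\delta u$, and put $\varphi(g)=u(z,g)-u(g,z)$. Since $z$ is central,
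\[
  \varphi(g_1g_2)-\varphi(g_1)-\varphi(g_2)
  =w(z,g_1,g_2)-w(g_1,z,g_2)+w(g_1,g_2,z)=d_{12}.
\]
The coordinate function $t$ satisfies the same identity. So $\varphi-t$ is a homomorphism $D\to\F_p$, and it must vanish on $z\in[D,D]$. But $\varphi(z)-t(z)=-1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:class}
There is a class $\theta\in H^3(L;\F_p)$ whose restriction to $D$ is nonzero and whose restriction to $C_L(g)$ is zero for every $g\in D\setminus Z$.
\end{proposition}

\begin{proof}
For $g_i\in D$ and $\sigma_i\in\SL_2(\F_p)$, define
\[
  \widetilde w(g_1\sigma_1,g_2\sigma_2,g_3\sigma_3)
  =w\bigl(g_1,\sigma_1(g_2),\sigma_1\sigma_2(g_3)\bigr).
\]
Formula \eqref{eq:cocycle} is invariant under $\SL_2(\F_p)$. Therefore
\[
  \delta\widetilde w(g_1\sigma_1,\ldots,g_4\sigma_4)
  =\delta w\bigl(g_1,\sigma_1(g_2),\sigma_1\sigma_2(g_3),\sigma_1\sigma_2\sigma_3(g_4)\bigr)=0 .
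\]
Let $\theta$ be the class of $\widetilde w$. Its restriction to $D$ is nonzero by Lemma~\ref{lem:cocycle}. On the subgroup \eqref{eq:centralizer}, all vectors entering the formula lie on the line $\F_pv$. Every $d_{ij}$ then vanishes, and so does $\widetilde w$.
\end{proof}

\section{Depth of every centralizer of type (II)}\label{sec:centralizers}

\begin{proposition}\label{prop:local}
Let $p\geq5$. Let $H$ be a finite group of $p$-rank $f+1$ with a central elementary abelian $p$-subgroup $F$ of rank $f$. If a Sylow $p$-subgroup $S$ of $H$ has type \textup{(II)} in Proposition~\ref{prop:types}, then
\[
  \depth H^*(H)=f .
\]
More precisely, there is a nonzero class of degree two or three in $H^*(H;\F_p)$ that vanishes on $C_H(E)$ for every elementary abelian $p$-subgroup $E$ of rank $f+1$.
\end{proposition}

\begin{proof}
Put $\Omega=\Omega_1(S)$ and $K=N_H(\Omega)$.

\emph{Step 1: passage to $K$.} We claim that restriction $H^*(H;\F_p)\to H^*(K;\F_p)$ is an isomorphism. There is nothing to prove when $H$ is a $p$-group, since then $K=H$.

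In general, $\Omega$ consists of all elements of $S$ of order dividing $p$, so it is strongly closed in $S$ with respect to $H$. The same holds for the central subgroup $F$, and $1\leq F\leq\Omega$ is a central series of $\Omega$. A subgroup with a central series of strongly closed subgroups is normal in the fusion system \cite[Proposition~I.4.6]{AKO}. Hence every conjugation in $H$ between subgroups of $S$ is induced by an element of $K$. The claim follows from the stable element theorem \cite[XII.10.1]{CE}.

\emph{Step 2: a homomorphism to $L/Z$.} Write $\Omega=\langle F,a,b\rangle$ and $c=[a,b]$. Then $1\neq c\in F$, and $D_0=\langle a,b\rangle$ is nonabelian of order $p^3$ and exponent $p$. Choose a complement $F_0$ of $\langle c\rangle$ in $F$. Then $\Omega=D_0\times F_0$, and we fix an isomorphism $\Omega/F_0\cong D$. Denote the image of $g\in\Omega$ in $D$ by $\bar g$.

The group $K$ acts on $\Omega/F_0$ and fixes its center $F/F_0$ pointwise. By Lemma~\ref{lem:L}, this action is a homomorphism
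\[
  \rho:K\longrightarrow L/Z,
\]
and $\rho(g)=\bar gZ$ for $g\in\Omega$. An element that centralizes $g$ fixes $\bar g$. Thus
\begin{equation}\label{eq:containment}
  \rho\bigl(C_K(g)\bigr)\leq C_L(\bar g)/Z
  \qquad(g\in\Omega\setminus F),
\end{equation}
and for these $g$ we have $\bar g\in D\setminus Z$.

\emph{Step 3: the class.} We find a nonzero $\xi\in H^*(K;\F_p)$ that vanishes on $C_K(g)$ for all $g\in\Omega\setminus F$. Let $e\in H^2(L/Z;\F_p)$ classify the central extension $L\to L/Z$. Each $C_L(\bar g)$ is elementary abelian, so this extension splits over $C_L(\bar g)/Z$. By \eqref{eq:containment}, $\rho^*e$ vanishes on each $C_K(g)$. If $\rho^*e\neq0$, take $\xi=\rho^*e$.

If $\rho^*e=0$, then $\rho$ lifts to a homomorphism $\widetilde\rho:K\to L$. Take $\xi=\widetilde\rho^{\,*}\theta$, with $\theta$ as in Proposition~\ref{prop:class}. By \eqref{eq:containment}, $\widetilde\rho$ maps $C_K(g)$ into $C_L(\bar g)$, so $\xi$ vanishes on $C_K(g)$. The subgroup $\widetilde\rho(D_0)$ lies in $D$ and maps onto the Frattini quotient $D/Z$. Hence $\widetilde\rho$ restricts to an isomorphism $D_0\to D$. So $\xi$ is nonzero on $D_0$.

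\emph{Step 4: return to $H$.} Use Step~1 to regard $\xi$ as a class on $H$. Let $E\leq H$ be elementary abelian of rank $f+1$, and let $Q$ be a Sylow $p$-subgroup of $C_H(E)$. After conjugating, we may assume that $E\leq Q\leq S$. Choose $g\in E\setminus F$. Then $g\in\Omega\setminus F$ and $Q\leq C_K(g)$, so $\xi$ vanishes on $Q$. Restriction to a Sylow subgroup is injective, so $\xi$ vanishes on $C_H(E)$.

The class stays nonzero over $k$. Theorem~\ref{thm:carlson} gives $\depth H^*(H)\leq f$, and \eqref{eq:chain} gives the reverse inequality.
\end{proof}

\section{Proof of the obstruction theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Put $r=\rank_pP$. Let $C$ be the centralizer of an element of order $p$ with exactly $p$ conjugates. Then $C$ is normal of index $p$, and a generator $\sigma$ of $P/C$ acts nontrivially and unipotently on $\Omega_1(Z(C))$. Choose an element $n$ of this module that is killed by $(\sigma-1)^2$ but not by $\sigma-1$. Then
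\[
  C_P(n)=C,\qquad [n,P]=\langle c\rangle,
\]
where $c$ is central of order $p$. We distinguish three cases.

Suppose first that every element of order $p$ lies in $C$. An elementary abelian subgroup $E$ of rank $r$ then centralizes $n$, so it contains $n$, and $C_P(E)\leq C$. A homomorphism $P\to\F_p$ with kernel $C$ is a nonzero class in $H^1(P)$ that vanishes on all these centralizers. Theorem~\ref{thm:carlson} gives $\oa(H^*(P))<r$.

Otherwise, choose $a\in P\setminus C$ of order $p$, and a maximal elementary abelian subgroup $E$ containing $a$. If $\rank E<r$, then $\oa(H^*(P))<r$ by Theorem~\ref{thm:quillen}.

The last case is $\rank E=r$. Put $F=E\cap C$ and $H=C_P(F)$. Then $F$ has rank $r-1$, and it contains $c$ because $E$ is maximal. The group $H$ has $p$-rank $r$ and contains $a$ and $n$. Since $[n,a]\neq1$, we have $n\notin F$. Thus $N=\langle F,n\rangle$ is a normal elementary abelian subgroup of $H$ of rank $r$. Its centralizer $H\cap C$ has index $p$ in $H$ and does not contain $a$. Proposition~\ref{prop:types} gives $\Omega_1(H)\cap C=N$, so $|\Omega_1(H):N|=p$ and $H$ has type (II). By Proposition~\ref{prop:local}, $\depth H^*(H)=r-1$. Theorem~\ref{thm:okuyama} now provides an associated prime of $H^*(P)$ of dimension $r-1$.

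This proves the first assertion. Suppose now that $Z(P)$ is cyclic. The implications $(3)\Rightarrow(1)\Rightarrow(2)$ follow from \eqref{eq:chain}. If $P$ is not cyclic, it has a normal subgroup isomorphic to $C_p\times C_p$, because $p$ is odd \cite[III.7.5]{Huppert}. This subgroup is not central, so $P$ acts on it through a subgroup of order $p$ of $\GL_2(\F_p)$. Each of its noncentral elements has exactly $p$ conjugates, and the first assertion shows that (2) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $A=H^*(G)$ and $r=\rank_pG$, and suppose that $A$ is Cohen--Macaulay. Then all irreducible components $X_1,\ldots,X_m$ of $X=\operatorname{Spec}A^{\mathrm{ev}}$ have dimension $r$. Assume that $m\geq2$, and put
\[
  Y=X_1\cap(X_2\cup\cdots\cup X_m).
\]

Hartshorne's connectedness argument \cite{Hartshorne} shows that $\dim Y=r-1$. Indeed, if $\dim Y\leq r-2$, the local cohomology of $A$ with support in $Y$ vanishes in degrees zero and one. Then $A$ is the ring of sections of the associated sheaf of algebras over $X\setminus Y$. This open set is disconnected and the sheaf has full support, so $A$ has a nontrivial idempotent. That is impossible in a connected graded ring.

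By Theorem~\ref{thm:quillen}, there are therefore nonconjugate elementary abelian subgroups $E$ and $E'$ of rank $r$ that share a subgroup $F$ of rank $r-1$. Let $S$ be a Sylow $p$-subgroup of $C_G(F)$. It contains conjugates of both $E$ and $E'$, so it does not have type (I). It does not have type (III), since $G$ contains neither $B_5$ nor $B_6$. So it has type (II), and in particular $F\neq1$. Proposition~\ref{prop:local} and Theorem~\ref{thm:okuyama} give $\oa(A)\leq r-1$, which contradicts \eqref{eq:chain}. This proves (1).

Now let $G$ be a $p$-group with Cohen--Macaulay cohomology. By Alperin's lemma, some maximal elementary abelian subgroup $E$ is normal. By (1), it is the only one, so $E=\Omega_1(G)$. If $C_G(E)$ were a proper subgroup, some nonzero class in $H^1(G)$ would vanish on it, contrary to Theorem~\ref{thm:carlson}. Hence $G$ is $p$-central. The converse follows from \eqref{eq:chain}.
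\end{proof}

\section{Context, scope, and sharpness}\label{sec:context}

The passage between undetected classes, centralizers and associated primes is due to Carlson and Okuyama. The failure of the Cohen--Macaulay property for extraspecial groups themselves is contained in the work of Leary \cite{Leary} and Minh \cite{Minh}. Their results do not transfer directly to larger groups, because a class on a subgroup need not extend and a class on a quotient may inflate to zero. Step~3 of Proposition~\ref{prop:local} avoids this difficulty: when the degree-two class vanishes, its vanishing supplies the homomorphism along which the degree-three class extends. Proposition~\ref{prop:types} makes that step available for centers of any rank. No machine computation is involved.

The hypothesis $p\geq5$ is sharp. The dihedral group of order $8$ and the extraspecial group of order $27$ and exponent $3$ have cyclic center, Cohen--Macaulay cohomology and reducible cohomology variety \cite{QuillenExtra,MT}. In the proof, the hypothesis enters through the power structure in Section~\ref{sec:groups} and through the denominator in \eqref{eq:cocycle}.

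For groups that are not $p$-groups, the conclusion of Theorem~\ref{thm:general}(1) cannot be strengthened to $p$-centrality of a Sylow subgroup. If $q\equiv1\pmod p$, the cohomology of $\GL_p(\F_q)$ is the tensor product of a polynomial and an exterior algebra \cite{QuillenGL}, so it is Cohen--Macaulay. Its Sylow subgroup has the form $C_{p^e}\wr C_p$, which has an abelian subgroup of index $p$ but is not $p$-central.

We have not decided \eqref{eq:problem} for all $p$-groups with $p\geq5$. The only missing case is type (III). If the equality $\depth H^*(H)=f$ of Proposition~\ref{prop:local} also holds for $p$-groups $H$ of that type, then the proof of Theorem~\ref{thm:general} gives \eqref{eq:problem} without exception. If it fails for one such $H$, then $H$ has Cohen--Macaulay cohomology without being $p$-central, and so is a counterexample to \eqref{eq:problem}.

\end{document}
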